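\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem*{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\F}{\mathcal{F}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of the approximation theorem\\ for $\bt$-Hermite-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keller proved that a $\bt$-Hermite-Einstein metric on an irreducible holomorphic filtration is, up to a conformal factor, a $C^\infty$ limit of balanced metrics. We give a short proof of this theorem. The balanced metric is obtained by minimizing a Kempf-Ness type functional on a small ball, whose centre is the only point where an estimate is needed. Apart from linear elliptic theory, the one substantial result that we quote is the diagonal expansion of the Bergman kernel.
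\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of S.K.~Donaldson \cite{Do} on constant scalar curvature metrics, many canonical metrics of K\"ahler geometry have been recognized as limits of balanced metrics, which solve finite dimensional problems. X.~Wang \cite{W1,W2} treated Hermite-Einstein metrics on vector bundles. J.~Keller \cite{Ke} extended this to the $\bt$-Hermite-Einstein metrics of L.~\'Alvarez-C\'onsul and O.~Garc\'ia-Prada \cite{AG}, which give solutions of Vortex equations by dimensional reduction. Our purpose is to reprove his main result (see Theorem \ref{final}).

\begin{theoremintro}
Let $\mathscr F$ be an irreducible holomorphic filtration of a vector bundle $\F$ over a smooth projective manifold, and suppose that it carries a $\bt$-Hermite-Einstein metric $h_{HE}$. Then for all large $k$ there is a $k$-balanced metric $h_k$ on $\F$, such that $h_k$ converges in $C^\infty$ topology to a metric conformal to $h_{HE}$.
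\end{theoremintro}

The proof in \cite{Ke} follows Donaldson's plan: one constructs almost balanced metrics and then corrects them. The correction is the long part. It uses a symplectic quotient by the gauge group, a continuity method, a bound for the derivative of a moment map at all bases of bounded geometry, and a gradient flow. We know of no later proof for filtrations, but the correction has been simplified in neighbouring problems. For line bundles, D.H.~Phong and J.~Sturm \cite{PS1} removed the gauge group, and T.~Mabuchi \cite{Ma} and Phong and Sturm \cite[\S 7.2]{PS2} used a convex functional in place of the flow. L.~Ioos \cite{Io} and Ioos and L.~Polterovich \cite{IP} derive the main estimate from the spectral gap of the Berezin transform, which rests on the off-diagonal expansion of the Bergman kernel; see also \cite{KMS}.

We keep Donaldson's construction of almost balanced metrics and carry it to infinite order, so that the loss of any power of $k$ is harmless. The correction then reduces to two observations.
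\begin{itemize}
\item The Kempf-Ness functional is an average of logarithms of determinants of size at most $\operatorname{rank}\F$. Its cubic Taylor remainder is therefore bounded \emph{independently of $k$} (Lemma \ref{taylor}). Hence the Hessian has to be estimated at one metric only, and we need neither bounded geometry nor a flow.
\item At that metric, a polynomial lower bound for the Hessian follows from three pointwise identities and one Poincar\'e inequality on the fixed bundle $End(\F)$ (Proposition \ref{hessian}).
\end{itemize}
The first of the three identities is the analogue of the second fundamental form computation of \cite[(5.16)]{PS1}. Locating a minimum from the first two derivatives at a point and a bound on the third is a familiar device in optimization; see \cite{FM} for a functional of the same kind. We use no result of \cite{Ke}, no Geometric Invariant Theory and no Hitchin-Kobayashi correspondence.

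Sections \ref{prelim} and \ref{bal} contain the definitions and the linear algebra, and Section \ref{approx} proves the theorem. Two elementary lemmas are proved in the Appendix.

\section{Preliminaries}\label{prelim}

\subsection{Holomorphic filtrations}

Let $M$ be a connected projective manifold of dimension $n$, and $(L,h_L)$ a hermitian holomorphic line bundle such that $\omega=\sqrt{-1}F_{h_L}$ is K\"ahler. Here $F$ denotes the Chern curvature. All integrals are taken against $dV=c_1(L,h_L)^n/n!$, whose total mass is $V$. We write $\Lambda=\Lambda_\omega$ and $Scal=\Lambda Ric(\omega)$. The factors $2\pi$ are placed so that Theorem \ref{bergman} has the same form as in \cite{Ke}.

A \emph{holomorphic filtration} is a chain of holomorphic subbundles
\[
\mathscr F:\quad 0=\F_0\subset\F_1\subset\dots\subset\F_m=\F ,
\]
of ranks $r_j$, with $r=r_m$. It is \emph{irreducible} if there is no nontrivial holomorphic splitting $\F=\F'\oplus\F''$ with $\F_j=(\F_j\cap\F')\oplus(\F_j\cap\F'')$ for all $j$.

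\begin{notation}
$Met(\cdot)$ is the space of hermitian metrics on a bundle or a vector space. We identify $Met(\F\otimes L^k)$ with $Met(\F)$ by means of $h_L^k$. If $u$ is $h$-hermitian, $h\cdot u$ is the form $h(u\,\cdot,\cdot)$. The $h$-orthogonal projection onto $\F_j$ is $\pi_j(h)$. Linear maps are measured in the Hilbert-Schmidt norm.
\end{notation}

Fix positive numbers $\bt=(\tau_1,\dots,\tau_{m-1})$; zero weights are discussed in Remark \ref{zero}. A metric $h$ is \emph{$\bt$-Hermite-Einstein} if, for some constant $\lambda$,
\[
\sqrt{-1}\Lambda F_h+\sum_{j=1}^{m-1}\tau_j\pi_j(h)=\lambda\,Id .
\]
Equivalently, $\sqrt{-1}\Lambda F_h=\sum_{i=1}^m\widetilde\tau_i\,(\pi_i(h)-\pi_{i-1}(h))$ with $\widetilde\tau_i=\lambda-\sum_{j\ge i}\tau_j$.

From now on $\mathscr F$ is irreducible and has such a metric $h_{HE}$. Set
\[
K(h)=\sqrt{-1}\Lambda F_h+\tfrac12 Scal\,Id+\sum_{j=1}^{m-1}\tau_j\pi_j(h).
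\]
Choose a real function $f$ for which $\sqrt{-1}\Lambda\db\partial f+\frac12Scal$ is constant, and put $h_\infty=e^fh_{HE}$. A conformal change does not affect the $\pi_j$, so $K(h_\infty)$ is a constant multiple of $Id$.

\subsection{The Bergman kernel}

We always take $k$ large, so that $W=H^0(M,\F\otimes L^k)$ generates $\F\otimes L^k$, and we set $N=\dim W$. For $h\in Met(\F)$, let $Hilb_k(h)\in Met(W)$ be the $L^2$ metric. The Bergman kernel of $h$ is
\[
B_k(h)=\sum_{i=1}^N s_i\langle\cdot,s_i\rangle_h\in C^\infty(M,End(\F)),
\]
where $(s_i)$ is any $Hilb_k(h)$-orthonormal basis.

\begin{notation}
For sections of a fixed bundle, $O(k^{-q})$ is meant in every $C^l$ norm. A sequence of sections or of numbers is \emph{negligible} if it is $O(k^{-q})$ for all $q$, and $a_k\approx b_k$ means that $a_k-b_k$ is negligible. By the chain rule and the mean value theorem, a fixed smooth fibrewise map preserves $\approx$ among sequences that converge smoothly to a section of its open domain. Constants $C$ do not depend on $k$.
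\end{notation}

The following expansion is due to Catlin, Zelditch, Lu and Wang. The form we use is \cite[Theorems 1.1 and 1.3]{DLM}.

\begin{theorem}\label{bergman}
There are endomorphisms $b_i(h)$ of $\F$, polynomial in the curvatures of $\omega$ and $h$ and their covariant derivatives, such that for every $q$
\[
B_k(h)=\sum_{i=0}^{q}b_i(h)\,k^{n-i}+O(k^{n-q-1}),
\]
uniformly for $h$ in a $C^\infty$-compact subset of $Met(\F)$. Moreover $b_0=Id$ and $b_1(h)=\sqrt{-1}\Lambda F_h+\frac12Scal\,Id$.
\end{theorem}

\section{Balanced metrics and a Kempf-Ness type functional}\label{bal}

This part is linear algebra at a fixed $k$. The objects are those of \cite[Section 3]{Ke}.

\subsection{Balanced metrics}

Put $\varepsilon_j=\tau_j/k$ for $1\le j\le m-1$, and $\varepsilon_0=1-\sum_{j\ge1}\varepsilon_j$, which is at least $1/2$ for large $k$. Unless stated otherwise, sums over $j$ run from $0$ to $m-1$. Set
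\[
c_k=\frac{N}{V\left(r-\sum_j\varepsilon_jr_j\right)},\qquad
\theta_k(h)=Id-\sum_j\varepsilon_j\pi_j(h)=\sum_j\varepsilon_j\,(Id-\pi_j(h)),
\]
and $\Theta_k(h)=h\cdot\theta_k(h)$. The endomorphism $\theta_k(h)$ is a positive scalar on the orthogonal complement of $\F_{j-1}$ in $\F_j$, for each $j$. So the metrics $h\cdot\theta_k(h)^{\pm1}$ have the same projections $\pi_j$ as $h$. It follows that $\Theta_k$ is a bijection of $Met(\F)$, with
\begin{equation}\label{inverse}
\Theta_k^{-1}(h)=h\cdot\theta_k(h)^{-1}.
\end{equation}

Let $\ev_j:M\times W\to(\F/\F_j)\otimes L^k$ be the evaluation map, and $\ev=\ev_0$. A metric $H\in Met(W)$ induces a quotient metric $q_j(H)$ on $\F/\F_j$. Let $p_j(x)\in End(W)$ be the $H$-orthogonal projection with the same kernel as $\ev_j$ at $x\in M$. The Fubini-Study map and the moment map are
\[
FS_k(H)=\Theta_k\big(c_k\,q_0(H)\big),\qquad
\mu_k(H)=\sum_j\varepsilon_j\int_Mp_j-c_k^{-1}Id .
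\]
Note that $\mu_k(H)$ is $H$-hermitian and trace free.

\begin{definition}
A metric $h$ on $\F$ is \emph{$k$-balanced} if $h=FS_k(H)$ for some $H\in Met(W)$ with $\mu_k(H)=0$.
\end{definition}

\begin{lemma}\label{linalg}
Let $H\in Met(W)$.
\begin{enumerate}
\item If $\ev_j^*$ is the adjoint with respect to $H$ and any metric $h$ on $\F/\F_j$, and $A$ is $H$-hermitian, then $q_j(H\cdot e^{-A})=h\cdot(\ev_j\,e^A\,\ev_j^*)^{-1}$.
\item $Hilb_k(FS_k(H))=H\cdot(Id+c_k\,\mu_k(H))$.
\item A metric $h$ on $\F$ is $k$-balanced if and only if $B_k(h)=c_k\theta_k(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The adjoint of $\ev_j$ for $H\cdot e^{-A}$ is $e^A\ev_j^*$. So the shortest preimage of a vector $v$ is $e^A\ev_j^*(\ev_je^A\ev_j^*)^{-1}v$, and its squared length is $h((\ev_je^A\ev_j^*)^{-1}v,v)$.

2. Write $q_j=q_j(H)$. Since $q_j$ is also the quotient metric of $q_0$, we have for $s\in W$
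\[
H(p_js,s)=|\ev_js|^2_{q_j}=q_0\big((Id-\pi_j(q_0))\,\ev\,s,\ \ev\,s\big).
\]
Multiply by $c_k\varepsilon_j$, sum over $j$ and integrate.

3. By 2, $h$ is $k$-balanced if and only if $h=FS_k(Hilb_k(h))$. With respect to $Hilb_k(h)$ and $h$ we have $\ev\,\ev^*=B_k(h)$. By 1, the condition thus reads $h=\Theta_k(c_k\,h\cdot B_k(h)^{-1})$, and we conclude by (\ref{inverse}).
\end{proof}

The equation in 3 is the Bergman kernel form of the balanced condition in \cite{Ke}, where $c_k$ is written $\epsilon_k$.

\subsection{Taylor expansion of the functional}

Taking determinants with respect to fixed metrics on the bundles $\F/\F_j$, define on $Met(W)$
\[
\Phi_k(H)=-\sum_j\varepsilon_j\int_M\log\det q_j(H).
\]
For an $H$-hermitian endomorphism $A$ of $W$, with norm $\|A\|$, set
\[
a_j=p_jA(Id-p_j),\qquad Q_H(A)=\sum_j\varepsilon_j\int_M|a_j|^2 .
\]

\begin{lemma}\label{taylor}
If $A$ is $H$-hermitian and trace free, and $\|A\|\le\frac12$, then
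\[
\Big|\Phi_k(H\cdot e^{-A})-\Phi_k(H)-\tr(\mu_k(H)A)-\tfrac12Q_H(A)\Big|\le C\|A\|^3,
\]
where $C$ depends only on $r$ and $V$.
\end{lemma}

\begin{proof}
Take adjoints with respect to $H$ and $q_j(H)$, so that $\ev_j\ev_j^*=Id$ and $\ev_j^*\ev_j=p_j$. By Lemma \ref{linalg}(1),
\[
\Phi_k(H\cdot e^{-A})-\Phi_k(H)=\sum_j\varepsilon_j\int_M\log\det(Id+X_j),
\qquad X_j=\ev_j(e^A-Id)\ev_j^* .
\]
At each point $X_j$ is a hermitian matrix of size at most $r$, with operator norm at most $e^{\|A\|}-1<\frac23$. Hence, up to errors bounded by $C(r)\|A\|^3$, the number $\log\det(Id+X_j)$ equals $\tr X_j-\frac12\tr X_j^2$, and this equals
\[
\tr(p_jA)+\tfrac12\tr(p_jA^2)-\tfrac12\tr(p_jAp_jA)=\tr(p_jA)+\tfrac12|a_j|^2 .
\]
Now sum and integrate, using $\sum_j\varepsilon_j=1$ and $\tr A=0$.
\end{proof}

\section{Approximation of $\bt$-Hermite-Einstein metrics}\label{approx}

\subsection{Almost balanced metrics}

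The first step is the construction of \cite{Do,W2,Ke}, continued to all orders.

\begin{proposition}\label{formal}
There are metrics $g_k=h_\infty+O(k^{-1})$ on $\F$ such that $B_k(g_k)\approx c_k\theta_k(g_k)$.
\end{proposition}

\begin{proof}
Let $E_k(h)=k^{1-n}\big(B_k(h)-c_k\theta_k(h)\big)$. This endomorphism is $h$-hermitian, and $\int_M\tr E_k(h)=0$ by the choice of $c_k$. For large $k$, $N$ is a polynomial in $k$ with leading term $rVk^n$, so $c_k$ has an expansion $k^n(1+\gamma k^{-1}+\cdots)$. Theorem \ref{bergman} then gives an asymptotic expansion
\begin{equation}\label{expansion}
E_k(h)\sim K(h)-\gamma\,Id+k^{-1}K_1(h)+k^{-2}K_2(h)+\cdots,
\end{equation}
uniform on compact sets of metrics, where each $K_i(h)$ is a smooth function of a finite jet of $h$. Integrating the trace shows that the constant $K(h_\infty)$ is $\gamma\,Id$.

We construct $h_\infty$-hermitian endomorphisms $\eta_1,\eta_2,\dots$ such that the metrics
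\[
g_{k,q}=h_\infty\cdot\Big(Id+\sum_{1\le i<q}k^{-i}\eta_i\Big)
\]
satisfy $E_k(g_{k,q})=O(k^{-q})$. This holds for $q=1$. Assume it for some $q$. By (\ref{expansion}) and Taylor's formula, $E_k(g_{k,q})=k^{-q}\xi+O(k^{-q-1})$ for some $\xi$ independent of $k$. Being the limit of $k^qE_k(g_{k,q})$, this $\xi$ is $h_\infty$-hermitian and $\int_M\tr\xi=0$. If $D$ is the linearization of $K$ at $h_\infty$, then (\ref{expansion}) gives
\[
E_k(g_{k,q+1})=k^{-q}(\xi+D\eta_q)+O(k^{-q-1}),
\]
and Lemma \ref{elliptic}(1) provides $\eta_q$ with $D\eta_q=-\xi$.

By Borel's lemma there is a smooth family $\eta(t)$ of $h_\infty$-hermitian endomorphisms with Taylor series $\sum_{i\ge1}t^i\eta_i$ at $t=0$. Put $g_k=h_\infty\cdot(Id+\eta(1/k))$. For every $q$ we have $g_k=g_{k,q}+O(k^{-q})$, and so $E_k(g_k)=O(k^{-q})$ by (\ref{expansion}).
\end{proof}

We set $H_k=Hilb_k(g_k)$. In the rest of this section, adjoints, norms and the projections $p_j$ refer to $H_k$ and $g_k$.

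\begin{lemma}\label{near}
If the $A_k$ are $H_k$-hermitian and $\|A_k\|$ is negligible, then $FS_k(H_k\cdot e^{-A_k})\approx g_k$. Moreover $\|\mu_k(H_k)\|$ is negligible.
\end{lemma}

\begin{proof}
Let $(s_i)$ be an orthonormal basis of eigenvectors of $A_k$, with eigenvalues $\alpha_i$. By the Cauchy estimates of Lemma \ref{cauchy}, the $C^l$ norm of
\[
\ev\,e^{A_k}\ev^*-B_k(g_k)=\sum_{i=1}^N(e^{\alpha_i}-1)\,s_i\langle\cdot,s_i\rangle
\]
is at most $C_lNk^{2n+l}\|A_k\|$. Hence $c_k^{-1}\ev\,e^{A_k}\ev^*\approx\theta_k(g_k)$, which tends smoothly to $Id$. Lemma \ref{linalg}(1) and (\ref{inverse}) give
\[
c_k\,q_0(H_k\cdot e^{-A_k})\approx g_k\cdot\theta_k(g_k)^{-1}=\Theta_k^{-1}(g_k).
\]
Both sides tend smoothly to $h_\infty$, and $\Theta_k$ is a combination with bounded coefficients of the fixed fibrewise maps $h\mapsto h\cdot(Id-\pi_j(h))$. Applying $\Theta_k$ proves the first claim.

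For $A_k=0$ it shows that $(1-\delta_k)g_k\le FS_k(H_k)\le(1+\delta_k)g_k$ with $\delta_k$ negligible. Apply $Hilb_k$. By Lemma \ref{linalg}(2), the eigenvalues of $c_k\mu_k(H_k)$ lie in $[-\delta_k,\delta_k]$. Since $N$ and $c_k$ are of order $k^n$, the second claim follows.
\end{proof}

\subsection{A lower bound for the Hessian}

\begin{proposition}\label{hessian}
For large $k$, every trace free $H_k$-hermitian $A$ satisfies
\[
\|A\|^2\le Ck^{2n+2}\,Q_{H_k}(A).
\]
\end{proposition}

\begin{proof}
Let $B=\ev\,\ev^*=B_k(g_k)$ and $\sigma=\ev^*B^{-1}$, so that $\ev\,\sigma=Id$ and $\sigma\,\ev=p_0$. We have $k^{-n}B\to Id$ smoothly. Also $|\nabla\ev|\le Ck^{n+1}$ by Lemma \ref{cauchy}, because $\nabla\ev$ has bounded rank. Therefore
\[
|\ev|\le Ck^{n/2},\qquad|\sigma|\le Ck^{-n/2},\qquad|\db\sigma|\le Ck .
\]
Consider the smooth endomorphism $u=\ev\,A\,\sigma$ of $\F$. Since $\ev_j=\ev_j\,p_j$, the maps $\ev_jA$ and $\ev_ja_j$ agree on $\ker\ev_j$. We use this three times.
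\begin{enumerate}
\item[(i)] The map $\ev$ is holomorphic and $\ev\,\sigma=Id$, so $\db\sigma$ takes values in $\ker\ev$. Hence $\db u=\ev\,A\,\db\sigma=\ev\,a_0\,\db\sigma$, and $|\db u|\le Ck^{n/2+1}|a_0|$.
\item[(ii)] The map $\sigma$ sends $\F_j\otimes L^k$ into $\ker\ev_j$. Hence the map $\F_j\to\F/\F_j$ induced by $u$ is the restriction of $\ev_j\,a_j\,\sigma$, and its norm is at most $C|a_j|$.
\item[(iii)] $\ev\,A-u\,\ev=\ev\,A(Id-p_0)=\ev\,a_0$.
\end{enumerate}
By (i) and (ii), $Q_{H_k}(A)$ controls the failure of $u$ to be a holomorphic endomorphism of the filtration. Recall that $\varepsilon_0\ge\frac12$, that $\varepsilon_j=\tau_j/k$ for $j\geq1$, and that $g_k$ is uniformly equivalent to $h_\infty$. The Poincar\'e inequality of Lemma \ref{elliptic}(2) then gives $z\in\mathbb C$ with
\[
\int_M|u-z|^2\le Ck^{n+2}\,Q_{H_k}(A).
\]
By (iii), $\ev\,(A-z)=(u-z)\,\ev+\ev\,a_0$. Since $H_k$ is the $L^2$ metric of $g_k$,
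\[
\|A-z\|^2=\int_M|\ev\,(A-z)|^2\le Ck^n\int_M\big(|u-z|^2+|a_0|^2\big)\le Ck^{2n+2}\,Q_{H_k}(A).
\]
Finally $\|A\|\le\|A-z\|$, because $A$ is trace free.
\end{proof}

\subsection{The approximation theorem}

\begin{theorem}\label{final}
Let $\mathscr F$ be an irreducible holomorphic filtration with a $\bt$-Hermite-Einstein metric $h_{HE}$. For all large $k$ there is a $k$-balanced metric $h_k$ on $\F$, and $h_k=e^fh_{HE}+O(k^{-1})$ in every $C^l$ norm.
\end{theorem}

\begin{proof}
By Lemma \ref{near}, the positive numbers $\rho_k=\|\mu_k(H_k)\|^{1/2}+2^{-k}$ are negligible. Let $A$ be trace free and $H_k$-hermitian with $\|A\|=\rho_k$. Then $|\tr(\mu_k(H_k)A)|\le\rho_k^3$, so Lemma \ref{taylor} and Proposition \ref{hessian} give
\[
\Phi_k(H_k\cdot e^{-A})-\Phi_k(H_k)\ \ge\ \rho_k^2\left(C^{-1}k^{-2n-2}-C\rho_k\right)\ >\ 0
\]
for large $k$. On the compact ball of trace free hermitian $A$ with $\|A\|\le\rho_k$, the function $\Phi_k(H_k\cdot e^{-A})$ therefore attains its minimum at an interior point $A_k$.

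So $H'=H_k\cdot e^{-A_k}$ is a local minimum of $\Phi_k$ among the metrics with the same determinant as $H_k$. These include $H'\cdot e^{-t\mu_k(H')}$ for real $t$. By Lemma \ref{taylor} applied at $H'$, the derivative of $\Phi_k$ along this curve at $t=0$ is $\tr(\mu_k(H')^2)$. Hence $\mu_k(H')=0$, and $h_k=FS_k(H')$ is $k$-balanced. Since $\|A_k\|\le\rho_k$, Lemma \ref{near} gives $h_k\approx g_k=h_\infty+O(k^{-1})$.
\end{proof}

\section{Complements}

The following remarks are not needed for the theorem.

\begin{remark}
As $h_k\approx g_k$, the balanced metrics have the complete expansion $h_k\sim h_\infty\cdot(Id+\sum_{i\geq1}k^{-i}\eta_i)$. They are also unique up to scale, which is the property used in \cite[Section 5]{Ke} to pass to equivariant filtrations. Indeed, let $H$ and $H\cdot e^{-A}$ be zeros of $\mu_k$, scaled so that $\tr A=0$. By Lemma \ref{taylor}, $t\mapsto\Phi_k(H\cdot e^{-tA})$ is convex with critical points $0$ and $1$. Thus $Q_H(A)=0$, and all the $a_j$ vanish. The identities in (i)--(iii) hold for any $H$. With Lemma \ref{elliptic}(2) they show that $u$, and then $A$, is a constant scalar. So $A=0$.
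\end{remark}

\begin{remark}\label{zero}
A step $\F_j$ with $\tau_j=0$ enters neither the $\bt$-Hermite-Einstein equation nor the balanced condition, and can be deleted. So Theorem \ref{final} holds for nonnegative weights whenever the shortened filtration is irreducible. This is the case if $\mathscr F$ is $\bt$-stable, which is the property on which the proof in \cite{Ke} relies: a splitting would give two proper subfiltrations whose $\bt$-degrees add up to that of $\mathscr F$.

Some such condition is necessary. On $\mathbb P^1\times\mathbb P^1$ take $L=\mathcal O(1,1)$, the Hermite-Einstein bundle $\F=\mathcal O\oplus\mathcal O\oplus\mathcal O(1,-1)$, a general subbundle $\F_1\simeq L^{-1}$, and $\tau_1=0$. Only the scalars preserve $\F_1$, so $\mathscr F$ is irreducible. If $B_k(h)=c_kId$, an orthonormal basis of sections of the first summand of $\F\otimes L^k$ satisfies $\sum|s_i|^2\le c_k$. Integration gives $(k+1)^2\le N/3$, whereas $N=3(k+1)^2-1$.
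\end{remark}

\section{Appendix}

\subsection{The linearized equation}

Here adjoints, connections, norms and the projections $\pi_j$ are those of $h_\infty$. For hermitian $u$, let $Du$ be the derivative of $K(h_t)$ at $t=0$, where $h_t=h_\infty\cdot(Id+tu)$.

\begin{lemma}\label{elliptic}
\begin{enumerate}
\item Every smooth hermitian $\xi$ with $\int_M\tr\xi=0$ is of the form $D\eta$ with $\eta$ smooth and hermitian.
\item For every $u\in C^\infty(M,End(\F))$ there is $z\in\mathbb C$ such that
\[
\int_M|u-z|^2\le C\int_M\Big(|\db u|^2+\sum_{j=1}^{m-1}|(Id-\pi_j)u\pi_j|^2\Big),
\]
with $C$ independent of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative of $F_{h_t}$ at $0$ is $\db\partial u$, and $\sqrt{-1}\Lambda\db\partial u=\partial^*\partial u$ by the K\"ahler identities. Differentiating the relations $\pi_j\pi_j(h_t)=\pi_j(h_t)$ and $\pi_j(Id+tu)(Id-\pi_j(h_t))=0$ shows that $\pi_j(h_t)$ has derivative $\pi_ju(Id-\pi_j)$. Thus
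\[
Du=\partial^*\partial u+\sum_{j=1}^{m-1}\tau_j\,\pi_ju(Id-\pi_j).
\]
This formula extends $D$ to a self-adjoint elliptic operator on all of $C^\infty(M,End(\F))$, with
\begin{equation}\label{energy}
\langle Du,u\rangle_{L^2}=\int_M\Big(|\partial u|^2+\sum_{j=1}^{m-1}\tau_j|\pi_ju(Id-\pi_j)|^2\Big).
\end{equation}

Let $u$ be hermitian. Since $K(h_t)$ is $h_t$-hermitian, $(Id+tu)K(h_t)$ is hermitian, and so is its derivative $uK(h_\infty)+Du$. As $K(h_\infty)$ is a real scalar, $Du$ is hermitian. Hence $D$ commutes with $u\mapsto u^*$, and $\ker D$ is spanned by its hermitian elements.

For such an element $u$, (\ref{energy}) gives $\partial u=0$ and $\pi_ju(Id-\pi_j)=0$. Taking adjoints, we see that $u$ is parallel and commutes with every $\pi_j$. Its eigenbundles then split $\mathscr F$ holomorphically, so $u$ is a constant scalar by irreducibility. Thus $\ker D=\mathbb C\,Id$.

Assertion 1 now follows from the Fredholm alternative, on replacing a solution by its hermitian part. For assertion 2, the first nonzero eigenvalue of $D$ bounds the squared $L^2$ distance from $u^*$ to $\mathbb C\,Id$ by $C\langle Du^*,u^*\rangle_{L^2}$. Apply (\ref{energy}) to $u^*$.
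\end{proof}

\subsection{Cauchy estimates}

\begin{lemma}\label{cauchy}
Let $h$ range over a $C^\infty$-compact subset of $Met(\F)$, and let $\nabla$ be induced by the Chern connections of $h\otimes h_L^k$ and $\omega$. For each $l$ there is $C_l$ such that, for all large $k$ and all $s\in H^0(M,\F\otimes L^k)$,
\[
\sup_M|\nabla^ls|\le C_l\,k^{n+l}\,\|s\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Work in finitely many charts where $\F$ and $L$ are holomorphically trivialized and $h_L=e^{-\varphi}$. On the ball $U$ of radius $1/k$ about a point $x$, the function $k\varphi$ varies by a bounded amount. The Cauchy inequalities for the holomorphic components of $s$ give
\[
|\partial^\alpha s(x)|^2e^{-k\varphi(x)}\le C_\alpha\,k^{2n+2|\alpha|}\int_U|s|^2e^{-k\varphi}.
\]
The connection matrix and each of its derivatives are bounded by a multiple of $k$, and the lemma follows.
\end{proof}

\end{document}
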